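\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\iy}{\infty}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bf Uniqueness and nondegeneracy for the Lane-Emden system with non-comparable exponents in convex planar domains}
\author{Claude}
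\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Dirichlet problem for $-\Delta u=v^p$, $-\Delta v=u^q$ in a bounded convex planar domain has exactly one positive solution, which is nondegenerate, whenever $p$ and $q$ are large. No relation between the exponents and no regularity of the boundary is assumed. The same holds for $p=1$ and large $q$. If $pq>1$ and only $\max\{p,q\}$ is large, the least energy solution is unique and nondegenerate, and it is the only positive solution when the domain has an axis of symmetry.
\end{abstract}

\section{Introduction}
Let $\Om\subset\R^2$ be a bounded convex domain. We are concerned with solutions $u,v\in C^2(\Om)\cap C(\overline\Om)$ of
\begin{equation}\label{LE}
-\Delta u=v^p,\quad -\Delta v=u^q,\quad u,v>0\ \text{ in }\Om,\qquad u=v=0\ \text{ on }\pa\Om .
\end{equation}
Uniqueness is known for $pq<1$ \cite{Da}, so we assume $pq>1$ and $q\ge p>0$.

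If $p=q$, then $u=v$ solves the Lane-Emden equation. For this equation, uniqueness was proved for least energy solutions by Lin \cite{Lin}, for all solutions and large $p$ in \cite{DGIP,GILY}, and very recently for all $p>1$ in \cite{CLPZZ,BCDT}. Much less is known when $p\ne q$. Using \cite{CLZ1,KS}, Chen, Li and Zou \cite{CLZ2} proved uniqueness and nondegeneracy in smooth convex domains for $|p-q|\le\Lambda$ and $p,q\ge p_0(\Om,\Lambda)$. Guo and Pu \cite[Corollary 1.7]{GP} extended this to $C^{2,\alpha}$ convex domains and $q/p\le\Lambda$. Both proofs rest on sharp expansions around a bubble of finite mass. When $q/p\to\iy$, one component of the bubble has infinite mass, and for bounded $p$ the source $v^p$ does not concentrate at all.

\subsection{Uniqueness and nondegeneracy}
Given a solution, consider the eigenvalue problem
\begin{equation}\label{lin}
-\Delta\xi=\Lambda pv^{p-1}\eta,\quad -\Delta\eta=\Lambda qu^{q-1}\xi\ \text{ in }\Om,\qquad \xi=\eta=0\ \text{ on }\pa\Om .
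\end{equation}
The solution is \emph{nondegenerate} if $\Lambda=1$ is not an eigenvalue. Its \emph{Morse index} is the number of eigenvalues in $(0,1)$, counted with multiplicity. It has \emph{least energy} if it minimizes $\int_\Om u^{q+1}$ among all solutions.

\begin{theorem}\label{thm1}
There is $p_0=p_0(\Om)$ such that for all $p,q\ge p_0$, system \eqref{LE} has exactly one solution. This solution is nondegenerate and has Morse index one.
\end{theorem}

This is contained in the next theorem, in which only one exponent has to be large.

\begin{theorem}\label{thm2}
There are $q_0,\e_0>0$, depending only on $\Om$, such that the following holds for $q\ge q_0$ and $1/q<p\le q$.
\begin{itemize}
\item[(a)] System \eqref{LE} has exactly one least energy solution. It is nondegenerate, has Morse index one, and is the only solution of Morse index at most two.
\item[(b)] There is no other solution if $p\ge1/\e_0$, or $|p-1|\le\e_0$, or $p\le\e_0$.
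\item[(c)] There is no other solution if $\Om$ has an axis of symmetry.
\end{itemize}
\end{theorem}

\begin{corollary}
For $q\ge q_0$, the problem $\Delta^2u=u^q$ in $\Om$, $u=\Delta u=0$ on $\pa\Om$, has exactly one positive solution, and it is nondegenerate.
\end{corollary}

\subsection{The limit problem}
Let $G$ be the Dirichlet Green function, normalized by $-\Delta G(\cdot,y)=2\pi\delta_y$. For bounded $p$, the part usually played by the Robin function is taken by
$$N_p(x)=\int_\Om G(x,y)^{p+1}dy .$$

\begin{theorem}\label{thm3}
For every $p\ge0$, the Hessian of $\sqrt{N_p}$ is negative definite in $\Om$. Hence $N_p$ has exactly one critical point, a nondegenerate maximum.
\end{theorem}

For $p=0$ this is Makar-Limanov's theorem on the torsion function \cite{ML}. The limit $p\to\iy$ corresponds to the concavity of the conformal radius \cite{CF}.

A probability measure $\nu$ with compact support in $\Om$ is called a \emph{$p$-equilibrium} if $G((G\nu)^p)$ attains its maximum at every point of $\supp\nu$. Such measures arise as limits of $u^q/\int u^q$ when $q\to\iy$.

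\begin{theorem}\label{thm4}
A $p$-equilibrium is a Dirac mass if $p\in\{0,1\}$, and also, for any $p>0$, if it is supported on a hyperbolic geodesic of $\Om$.
\end{theorem}

\begin{remark}\rm
We expect uniqueness for all $pq>1$, but we do not prove it. For large $q$, the only missing step is Theorem \ref{thm4} for all $p$ without the condition on the support. Given that statement, our proof would remove the restrictions in Theorem \ref{thm2}(b).
\end{remark}

Our proof of nondegeneracy needs no expansion of the solutions. The two translation modes are handled by an exact identity coming from the M\"obius invariance of $G$, and a crude spectral gap suffices for the other modes. Uniqueness then follows because the solutions are attracting fixed points of an iteration.

Section 2 contains preliminaries. Theorems \ref{thm3} and \ref{thm4} are proved in Sections 3 and 4. Sections 5 and 6 describe the concentration, Section 7 proves nondegeneracy, and Section 8 proves Theorem \ref{thm2}.

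We identify $\R^2$ with $\mathbb C$, and densities with measures. We write $\mathbb D$ for the unit disc and $\jb x=1+|x|$. Along sequences we usually drop the index $n$ and pass to subsequences without mention, and $c,C$ denote positive constants independent of $n$.

\section{Preliminary}
\subsection{The Green function}
Let $f:\mathbb D\to\Om$ be a Riemann map. For $x=f(z)$ put $\delta(x)=1-|z|^2$, and let $\rho(x)=\delta(x)|f'(z)|$ be the conformal radius. With $y=f(w)$,
$$G(x,y)=\log\frac1{|x-y|}+H(x,y)=\frac12\log\Big(1+\frac{\delta(x)\delta(y)}{|z-w|^2}\Big),\qquad H(x,x)=\log\rho(x).$$
By convexity, $|\nabla G(x,y)|\le C/|x-y|$. The formula gives $G\ge c\delta(x)\delta(y)$. It also gives $G\delta(y)\le C(1+G)\delta(x)$, because $|z-w|\ge\delta(y)/4$ when $\delta(y)\ge2\delta(x)$. Hence
\begin{equation}\label{3G}
|G(\delta h)|\le C\|h\|_{2}\,\delta .
\end{equation}

The next lemma is known; see \cite{CF} for (a) and Grossi and Takahashi \cite{GT} for (b).

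\begin{lemma}\label{rho}
(a) $D^2\rho$ is negative definite, and $\dist(\cdot,\pa\Om)\le\rho\le C\delta^{\kappa_0}$ for some $\kappa_0>0$.

(b) For $b\in\Om$, the function $k_b(x,y)=(b-x)\cdot\nabla_xG+(b-y)\cdot\nabla_yG$ is smooth and positive on $\Om\times\Om$.
\end{lemma}
\begin{proof}
(a) Normalize $f(0)=x$, $f'(0)=1$. By convexity, $1+zf''/f'=\int\frac{1+\zeta z}{1-\zeta z}d\omega(\zeta)$ for a probability measure $\omega$ on $\pa\mathbb D$. Its support has at least three points, since $f$ is bounded. With $\omega_1=\int\zeta\,d\omega$, one finds at $x$
$$\rho_z=\omega_1,\qquad \rho_{z\bar z}=-\int|\zeta-\omega_1|^2d\omega,\qquad \rho_{zz}=\int(\zeta-\omega_1)^2d\omega .$$
So $|\rho_z|<1$ and $|\rho_{zz}|<-\rho_{z\bar z}$. By concavity, the hyperbolic length $\int ds/\rho$ of the segment from a fixed point to $x$ is at most $C+C\log(1/\rho(x))$. This gives the last bound.

(b) Domain monotonicity gives $G(b+t(x-b),b+t(y-b))\ge G(x,y)$ for $0<t<1$, so $k_b\ge0$. Moreover $k_b=1+(b-x)\cdot\nabla_xH+(b-y)\cdot\nabla_yH$ is harmonic in each variable, and $k_b(b,b)=1$.
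\end{proof}

From now on $q$ is so large that $\kappa_0(q-1)\ge4$.

\subsection{The normalized system}
As $pq\ne1$, multiplying $u$ and $v$ by constants gives a bijection between the solutions of \eqref{LE} and those of
\begin{equation}\label{norm}
u=G\sigma,\quad v=G\nu,\qquad \nu=(u/A)^q,\quad\sigma=(v/B)^p,\qquad A=\|u\|_q,\quad B=\|v\|_p .
\end{equation}
Thus $\nu,\sigma$ are probability densities. We work with \eqref{norm} and put
$$E=\int u\,d\nu=\int v\,d\sigma,\qquad M_u=\max u,\quad M_v=\max v,\qquad \mathcal F=\frac{u\nu}{q+1}+\frac{v\sigma}{p+1}.$$
Since $\nabla u$ is bounded, Lemma \ref{rho} and \eqref{3G} give, with constants depending on the solution,
\begin{equation}\label{bdry}
\nu/u\le C\delta^4,\qquad c\delta\le v\le C\delta .
\end{equation}
For a Lipschitz vector field $Y$, integrating $\int Y\cdot\nabla u\,d\nu+\int Y\cdot\nabla v\,d\sigma$ by parts gives the Pohozaev identity
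\begin{equation}\label{poh}
\iint\big(Y(x)\cdot\nabla_xG+Y(y)\cdot\nabla_yG\big)d\nu(x)d\sigma(y)=-\int\mathcal F\dv Y .
\end{equation}
We also use the following inequality (cf.\ \cite{So} and \cite[Lemma 2.1]{GP}):
\begin{equation}\label{sou}
\frac{u\nu}{q+1}\le\frac{v\sigma}{p+1}.
\end{equation}
To see it, take a solution of \eqref{LE} and put $r=\frac{q+1}{p+1}$, $w=r^{-1/(p+1)}u^r$. On $\{v<w\}$ we have $-\Delta w\le u^q=-\Delta v$, so this set is empty.

The next lemma uses Kelvin transforms and moving planes, as in \cite{dFLN,BN}.

\begin{lemma}\label{mov}
(a) There are a compact set $K\subset\Om$ and constants, depending only on $\Om$, such that
$$\nu(K),\sigma(K)\ge c,\qquad \sup_{x\in\Om}\sigma(B_s(x))\le C\sup_{x\in K}\sigma(B_{Cs}(x)).$$
Weak limits of $\nu$ and $\sigma$ along sequences of solutions have no atoms on $\pa\Om$.

(b) Suppose that $\Om$ has an axis of symmetry, and let $\iota$ be the reflection in another line parallel to it. Then $u\le u\circ\iota$ and $v\le v\circ\iota$ on the cap beyond that line.
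\end{lemma}
\begin{proof}
Let $x_0\in\pa\Om$, and let $\mathbf n$ be the unit vector bisecting the outer normal cone at $x_0$. Let $\iota_t$ be the inversion in $\pa B_t(x_0+\mathbf n)$, and $\Sigma_t=\Om\cap B_t(x_0+\mathbf n)$. There is $t_0>1$ such that $\iota_t(\Sigma_t)\subset\Om$ and $\iota_t(x_0)\in\Om$ for $1<t\le t_0$. Put
$$\alpha=\sup_{\Sigma_t}(1-u\circ\iota_t/u)_+,\qquad\beta=\sup_{\Sigma_t}(1-v\circ\iota_t/v)_+,\qquad Z_t=\{x\in\Sigma_t:u>u\circ\iota_t\}.$$
The conformal factor of $\iota_t$ exceeds one on $\Sigma_t$. So the maximum principle, \eqref{3G} and \eqref{bdry} give
$$u-u\circ\iota_t\le(1+p)\beta u,\qquad v-v\circ\iota_t\le q\alpha\,G(\nu1_{Z_t})\le C\alpha|Z_t|^{1/2}v .$$
Hence $\alpha=\beta=0$ whenever $|Z_t|$ is small, in particular for $t$ near $1$. If $\alpha=\beta=0$ for some $t$, then $u<u\circ\iota_t$ in $\Sigma_t$ by the strong maximum principle, so $|Z_{t'}|$ is small for $t'$ near $t$. Therefore $\nu\le\nu\circ\iota_t$ and $\sigma\le\sigma\circ\iota_t$ on $\Sigma_t$ for all $t\le t_0$.

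The estimates in (a) follow by compactness of $\pa\Om$. An atom of a weak limit at $x_0$ would produce atoms of at least the same mass at all the points $\iota_t(x_0)$, which is impossible. The proof of (b) is the same, with reflections in place of inversions.
\end{proof}

\subsection{The linearized system}
Consider the probability measures $\tilde\nu=u\nu/E$, $\tilde\sigma=v\sigma/E$ and the operator
$$P:L^2(\tilde\nu)\to L^2(\tilde\sigma),\qquad P\vp=G(\vp\nu)/v,\qquad P^*\psi=G(\psi\sigma)/u .$$
Both $P$ and $P^*$ have positive kernels and fix the constants. By \eqref{3G} and \eqref{bdry}, $P$ is bounded from $L^2(\tilde\nu)$ to the space $C_b(\Om)$ of bounded continuous functions. In particular it is compact into $L^2(\tilde\sigma)$.

Let $\sqrt{pq}=\theta_0\ge\theta_1\ge\cdots$ be the singular values of $\sqrt{pq}\,P$. Substituting $\vp=\xi/u$, $\psi=\eta/v$ shows that the positive eigenvalues of \eqref{lin} are the numbers $1/\theta_j$. So the solution is nondegenerate with Morse index one if and only if $\theta_1<1$. This holds if and only if
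$$Q(\vp)=q^{-1}\Var_{\tilde\nu}(\vp)-p\Var_{\tilde\sigma}(P\vp)$$
is positive definite on $L^2(\tilde\nu)/\R$.

\section{Concavity of $\sqrt{N_p}$}
Let $K_s$ be a family of bounded convex domains. Let $\rho(x,s)$ be the conformal radius of $K_s$, and let $T(\cdot,s)$ solve $T_{z\bar z}=-1$ in $K_s$, $T=0$ on $\pa K_s$. We assume that both are smooth in $(x,s)$. If $x+\sum_{j\ge1}c_jz^j$ maps $\mathbb D$ conformally onto $K_s$ and $c_1>0$, the Poisson formula gives
\begin{equation}\label{coef}
T(x)=\sum|c_j|^2,\qquad c_1T_z(x)=\sum c_{j+1}\bar c_j .
\end{equation}
With $L=\log\rho$ and subscripts denoting derivatives, define the symmetric form
$$S[F](\xi,\xi')=F_{\xi\xi'}-L_\xi F_{\xi'}-L_{\xi'}F_\xi+2FL_\xi L_{\xi'},\quad\text{that is,}\quad S[F]=\rho D^2(F/\rho)+(F/\rho)D^2\rho .$$
Put $S=S[T]$ and $S(\xi)=S(\xi,\xi)$. We prove $S\le0$ by a concavity maximum principle in the spirit of Kennington \cite{Ke}. Unlike the concavity of $\sqrt T$, this inequality is linear in $T$, so it can be integrated.

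\begin{lemma}\label{pt}
Let $\xi$ be a vector in $(x,s)$-space such that $S(\xi,e)=0$ at $(x_0,0)$ for all $e\in\R^2$. Then there is $\gamma\in\mathbb C$ such that $Z(x)=S_{(x,0)}(\xi+\gamma(x-x_0))$ satisfies $\Delta Z(x_0)\ge0$. The inequality is strict if $\xi\in\R^2\setminus\{0\}$.
\end{lemma}
\begin{proof}
Assume $x_0=0$ and $\rho(0,0)=1$. Introduce a further variable $t$ through the domains $tK_{s/t}$. Then $T$ and $\rho$ are homogeneous of degrees $2$ and $1$, so the vector $(x,s,t)$ lies in the kernels of $S$ and $D^2\rho$. At $t=1$, replacing $\xi$ by $\xi-L_\xi(0)\pa_t$ therefore only shifts $\gamma$. So we may assume $L_\xi=0$ at the origin.

At the origin put $\ell=L_z$, $y=L_{\xi z}$, $w=2T\ell-T_z$ and $k=1-|\ell|^2>0$. The hypothesis reads $T_{\xi z}=\ell T_\xi$. The functions $T_\xi,T_{\xi\xi}$ are harmonic. Since $L_{z\bar z}=-\rho^{-2}$, we have $L_{\xi z\bar z}=0$ at the origin. Hence at that point
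\begin{gather*}
\pa_z\pa_{\bar z}S(\xi)=4T|y|^2-4T_\xi\re(\bar\ell y),\qquad \pa_{\bar z}S(\xi,\pa_z)=\bar yw+kT_\xi,\\
S(\pa_z,\pa_{\bar z})=-1-2T|\ell|^2+2\re(\bar\ell w),\\
Z_{z\bar z}=\pa_z\pa_{\bar z}S(\xi)+4\re\big(\gamma\,\pa_{\bar z}S(\xi,\pa_z)\big)+2|\gamma|^2S(\pa_z,\pa_{\bar z}).
\end{gather*}
The choice $\gamma=\bar\ell y/k$ cancels $T_\xi$ and gives
$$Z_{z\bar z}=2k^{-2}|y|^2\big(2T-2\re(\bar\ell T_z)-|\ell|^2\big).$$
By \eqref{coef}, $|T_z|\le T-\frac12$, so $Z_{z\bar z}\ge2|y|^2/k$. If the original $\xi$ lies in $\R^2\setminus\{0\}$, then $y=\rho_{\xi z}\ne0$ by Lemma \ref{rho}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
{\bf Step 1.} For $0<r<1$, the form $S$ of the single domain $f(r\mathbb D)$ is negative definite up to the boundary.

The boundary is analytic with positive curvature, and $T/\rho$ is smooth and positive on the closure. On the boundary, $S=(T/\rho)D^2\rho$. The quotient $\rho_{zz}/\rho$ is a constant multiple of the Schwarzian derivative of $f^{-1}$, so $\rho_{zz}=0$ there. Thus $D^2\rho$ is a multiple of the identity on the boundary, and the multiple is negative because the curvature is positive.

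As $r\to0$ the rescaled domains tend smoothly to $\mathbb D$, where $S=D^2\rho<0$. Suppose that definiteness fails for a first value of $r$. Then $S\le0$, with a null vector $\xi$ at an interior point $x_0$. The function $Z$ has a maximum at $x_0$, contrary to Lemma \ref{pt}.

Letting $r\to1$ gives $S\le0$ in $\Om$, and the last argument then gives $S<0$ in $\Om$.

{\bf Step 2.} Fix $x\in\Om$, $e\in\R^2$, $r\in(0,1)$, and let $K_s=\{G(x+se,\cdot)>\log(1/r)\}$. By the Schwarz lemma, $K_s$ consists of the points $g(r')$, where $0\le r'<r$ and $g:\mathbb D\to\Om$ is holomorphic with $g(0)=x+se$. Taking convex combinations of such maps, as in \cite{Le}, shows that $\{(y,s):y\in K_s\}$ is convex. Taking convex combinations of Riemann maps of the domains $K_s$ then shows that $\rho(y,s)$ is jointly concave. Hence $S\le0$ on $\pa K_0$ in all directions.

By Step 1, $\max_{e'\in\R^2}S_{(y,0)}((e',1))$ is a smooth function of $y\in\overline{K_0}$. At each point it is touched from below by a function $Z$ as in Lemma \ref{pt}. So it is subharmonic, and therefore nonpositive.

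Now evaluate $S$ at $y=x$ in the direction $(e,1)$. Let $c_j(x)$ be the coefficients in \eqref{coef} for $\Om$, and $T_r(x)=\sum|c_j(x)|^2r^{2j}$. Then $T(x+se,s)=T_r(x+se)$ and $\rho(x+se,s)=r\rho_\Om(x+se)$. Therefore $S[T_r]\le0$ in $\Om$.

{\bf Step 3.} Let $p>0$. Polar coordinates in $\mathbb D$ give
$$N_p=\pi2^{-p-1}\Gamma(p+2)\sum j^{-p}|c_j|^2=C_p\int_0^\iy T_{e^{-t/2}}\,t^{p-1}dt .$$
The function $N_p$ is smooth: translate the variable near $y=x$, and use $|D_x^jG|\le C_jG$ elsewhere. As $r\to0$, $r^{-2}S[T_r]\to S[\rho^2]=2\rho D^2\rho<0$ locally uniformly. Integrating Step 2 in the sense of distributions gives $S[N_p]<0$. For $p=0$ this is Step 1. Finally, with $N=N_p$ and $e\neq0$,
$$N_{ee}<2L_eN_e-2L_e^2N\le N_e^2/(2N),$$
which means $(\sqrt N)_{ee}<0$. A maximum exists because $N\to0$ at $\pa\Om$.
\end{proof}

\section{The limit problem}
Let $\nu$ be a $p$-equilibrium, $\Sigma=\supp\nu$, $v=G\nu$ and $u=\frac1{2\pi}G(v^p)$. Then $u\in C^1(\Om)$ and $\nabla u=0$ on $\Sigma$. For $p=0$, $u$ is a multiple of $N_0$, so $\Sigma$ is a point. The next two lemmas complete the proof of Theorem \ref{thm4}. We write $\mathbf n$ for the outer normal.

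\begin{lemma}
If $p>0$ and $\Sigma\subset f((-1,1))$ for some Riemann map $f$, then $\Sigma$ is a point.
\end{lemma}
\begin{proof}
Otherwise $\nu=\nu_1+\nu_2$, with nonzero measures carried by $f([t_0,1))$ and $f((-1,t_0))$ respectively. Let $v_i=G\nu_i$, and let $P_i(\theta)$ be the inner normal derivative of $v_i\circ f$ at $e^{i\theta}$. For $t>t'$, the ratio of the Poisson kernels with poles $t$ and $t'$ is increasing in $\cos\theta$. Hence so is $P_1/P_2$.

By the intermediate value theorem, there is $\alpha\in(0,\pi)$ such that $\Om$ has opposite outer normals at $f(e^{\pm i\alpha})$. Rotate $\Om$ so that they are $(0,\pm1)$. Then $\mathbf n_1\ge0$ on the arc $|\theta|<\alpha$, and $\mathbf n_1\le0$ on the other arc. It follows that the harmonic function $\phi(z)=\im f(z)-\im f(\bar z)$ is nonnegative on the boundary of the upper half-disc, and so positive inside.

Put $c=P_1(\alpha)/P_2(\alpha)$, $\tau=\nu_1-c\nu_2$ and $w=G\tau$. The function
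$$h(y)=\int(\pa_{x_1}+\pa_{y_1})G(x,y)\,d\tau(x)$$
is bounded and harmonic. Its boundary values are $-(P_1-cP_2)\mathbf n_1/|f'|\le0$ almost everywhere, so $h\le0$. Since $\int\pa_1u\,d\tau=0$, we obtain
$$\int v^p\pa_1w=\int v^ph\le0 .$$

On the other hand, pull $v$ and $w$ back to $\mathbb D$, where they are even under $z\mapsto\bar z$. Stokes' theorem gives, with integrals over the upper half-disc,
$$\int_\Om v^p\pa_1w=\int v^p\,dw\wedge d\phi=\lim_{\e\to0}\,(1+c)\int(\phi-\e)_+\,pv^{p-1}\,dv_2\wedge dv_1 .$$
For poles $t>t'$, the form $dG_{t'}\wedge dG_t$ has the sign of $\im\frac{1+t^2-t\zeta}{1+t'^2-t'\zeta}$, where $\zeta=z+1/z$. This is positive, because $\im\zeta<0$ and the fraction has determinant $-(t-t')(1-tt')<0$. Hence the limit is positive, a contradiction.
\end{proof}

\begin{lemma}
If $p=1$, then $\Sigma$ is a point.
\end{lemma}
\begin{proof}
We apply the Rad\'o-Kneser-Choquet argument (cf.\ \cite{AN}) to the map $\Phi=x+2\nabla u/v$. Since $-\Delta u=v>0$ and $u$ is maximal on $\Sigma$, we have $|\Sigma|=0$, and $\Om\setminus\Sigma$ is connected.

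{\bf Step 1.} We show that $\det D\Phi>0$ in $\Om\setminus\Sigma$.

Locally, $u\in W^{2,s}$ for $s<\iy$ and $u\in W^{3,s}$ for $s<2$. Thus $|\nabla u|\le C\dist(\cdot,\Sigma)^{3/4}$, and $|\nabla u||\nabla v|\le C\int|x-\cdot|^{-1/4}d\nu(x)\in L^4$. For a unit vector $e$, the field
$$J_e=v^2\nabla(\Phi\cdot e)=v^2e+2v\nabla u_e-2u_e\nabla v$$
is therefore in $L^4_{\rm loc}$. It is bounded near $\pa\Om$ by interior estimates, and $\dv J_e=4\pi u_e\nu=0$. So $J_e=\nabla^\perp(\Psi\cdot e)$ for a map $\Psi\in W^{1,4}(\Om)\subset C(\overline\Om)$.

In a convex domain, the $H_0^1$ solution of Poisson's equation with $L^2$ data is in $H^2$ \cite{Gr}. Hence $u,v\in H^2$ near $\pa\Om$, and the normal trace of $J_e$ is $-2u_{\mathbf n}v_{\mathbf n}\,\mathbf n\cdot e$. Here $u_{\mathbf n}v_{\mathbf n}>0$ almost everywhere, since $u,v\ge c\delta$. So $\Psi$ maps $\pa\Om$ onto a positively oriented convex curve. In particular, for every $t$, each of the sets $\{\Psi\cdot e>t\}$ and $\{\Psi\cdot e<t\}$ meets $\pa\Om$ in a connected set.

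Neither set has a component $O$ disjoint from $\pa\Om$. Otherwise, testing $\dv(v^{-2}\nabla(\Psi\cdot e))=0$ with $(|\Psi\cdot e-t|-\e)_+1_O$ would give a contradiction. So both sets are connected.

In $\Om\setminus\Sigma$, the function $\Psi\cdot e$ is a nonconstant analytic solution of this equation. Around a critical point with value $t$, the sign of $\Psi\cdot e-t$ would alternate on at least four sectors. By the Jordan curve theorem, the two sets could not both be connected. As $e$ is arbitrary, $\det D\Psi=v^4\det D\Phi$ has a constant sign in $\Om\setminus\Sigma$. Its integral is the area enclosed by $\Psi(\pa\Om)$, so the sign is positive.

{\bf Step 2.} We have $\Phi_z=-4u_{\bar z}v_z/v^2$ and $\Phi_{\bar z}=4(vu_{\bar z\bar z}-u_{\bar z}v_{\bar z})/v^2$. So Step 1 gives
\begin{equation}\label{rkc}
\nabla u\ne0,\qquad v|u_{zz}|\le2|u_z||v_z|\qquad\text{in }\Om\setminus\Sigma .
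\end{equation}
Up to a smooth function, $u_{zz}(z)=\frac18\int\frac{\bar z-\bar x}{z-x}d\nu(x)$. This is locally bounded, and continuous at points that are not atoms. As $u_z=0$ on $\Sigma$, on every segment joining two points of $\Sigma$ the mean of $v/4$ equals the modulus of the mean of $u_{zz}$.

Suppose that $x_0\in\Sigma$ is not isolated. By lower semicontinuity, $v(x_0)<\iy$. So $x_0$ is not an atom, and $|u_{zz}(x_0)|\ge v(x_0)/4>0$. The means of $v$ over segments starting at $x_0$ are at most $v(x_0)+C$, whence $|\nabla u(x)|\le C|x-x_0|$. Also $\int_{B_r(x_0)}|\nabla v|=o(r)$. Integrating \eqref{rkc} over $B_r(x_0)$ gives $cr^2\le o(r^2)$, which is absurd.

Thus $\Sigma$ is finite, and by \eqref{rkc} its points are strict maxima of $u$. If there were two, a mountain pass between them would be a critical point outside $\Sigma$.
\end{proof}

\section{Concentration at one point}
Consider solutions of \eqref{norm} with $q_n\to\iy$, $1/q_n<p_n\le q_n$ and $p_n\to p_\iy\in[0,\iy]$. We call them a \emph{$1$-bubble sequence} if $\nu_n$ converges weakly to the Dirac mass at a point $x_\iy\in\Om$.

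\begin{proposition}\label{large}
If $p_\iy=\iy$, the solutions form a $1$-bubble sequence, and $x_\iy$ is the maximum point of $\rho$. Moreover
\begin{equation}\label{size}
cp\le E\le M_u\le Cp,\qquad A\ge(M_u-1)e^{-Cp/q},
\end{equation}
and there are $t>0$ and $z_n\to x_\iy$ such that, with $r_n=e^{-tp}$,
\begin{equation}\label{out}
u\le A/2\ \text{ in }\Om\setminus B_{r_n}(z_n),\qquad\|\sigma\|_{L^4(\Om\setminus B_{r_n}(z_n))}\le2^{-p}.
\end{equation}
\end{proposition}
\begin{proof}
Let $b$ be the maximum point of $\rho$.

{\bf Step 1.} We prove \eqref{size}. Taking $Y=b-x$ in \eqref{poh}, Lemmas \ref{rho} and \ref{mov} give $4E/(p+1)\ge\iint k_b\,d\nu d\sigma\ge c$.

Let $(x_0,R)\in K\times(0,\iy)$ maximize $\sigma(B_R(x_0))/\sqrt R$. The maximum is at least $c$, and Lemma \ref{mov} gives
\begin{equation}\label{mor}
\sigma(B_s(x))\le C\sqrt{s/R}\qquad\text{for all }x\in\Om,\ s>0 .
\end{equation}
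Hence $M_u\le C+C\log_+(1/R)$. We claim that $\log(1/R)\le Cp$; we may assume that $R$ is small.

Put $\omega=R(R^2+|x-x_0|^2)^{-1/2}$ and $Y=\chi\omega^2(x-x_0)$, where $\chi\in C_c^\iy(\Om)$ is a fixed cutoff equal to one near $K$. Then
$$\omega\ge cR,\qquad|Y(x)|+\frac{|Y(x)-Y(y)|}{|x-y|}\le C\omega(x)\omega(y),\qquad\dv Y\ge2\chi\omega^4-CR^2 .$$
So \eqref{poh} yields
$$\int_{B_R(x_0)}v\,d\sigma\le Cp\int\omega\,d\nu\int\omega\,d\sigma+CR^2E .$$
The product of the two integrals is at least $cR^{3/2}$, so the last term can be absorbed. By maximality, $\int\omega\,d\sigma\le C\sigma(B_R(x_0))$. For $x\in B_R(x_0)$ and $y$ in a fixed small disc around $x_0$, we have $G(x,y)\ge c\,\omega(y)\log(1/R)$. Since also $v(x)\ge c$, we get $v\ge c\log(1/R)\int\omega\,d\nu$ on $B_R(x_0)$. The claim follows, and $M_u\le Cp$.

By \eqref{mor}, the mean of $u$ over a disc of radius $e^{-Cp}$ around its maximum point is at least $M_u-1$, for a suitable $C$. Jensen's inequality gives the bound on $A$.

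{\bf Step 2.} For small $t_0,\e>0$ put $s=e^{-t_0p}$ and $Z=\{x\in\Om:(\nu+\sigma)(B_s(x))\ge\e\}$. Outside $Z$, \eqref{mor} gives $u\le t_0p+C\e p+C\le A/2$. So $\nu(Z)\to1$.

The set $Z$ is covered by at most $2/\e$ discs of radius $2s$ centred in $Z$. By Lemma \ref{mov}, the centres stay in a compact subset of $\Om$. One of the discs has $\nu$-mass at least $\e/4$. On it $v\ge cp$, and hence $B\ge cp$.

Outside $Z$ we also have $v\le t_0p+C+\int\log_+(s/|\cdot-y|)d\nu(y)$. By H\"older's inequality, the last term has norm at most $Cp\,\e^{1-1/(4p)}$ in $L^{4p}(\Om\setminus Z)$. After decreasing $t_0$ and $\e$, we obtain $\|v\|_{L^{4p}(\Om\setminus Z)}\le B/2$, that is, $\|\sigma\|_{L^4(\Om\setminus Z)}\le2^{-p}$.

{\bf Step 3.} Merge the discs whose mutual distance is exponentially small in $p$. Then $Z$ is covered by finitely many discs $D_i=B_r(z_i)$, with $r=e^{-tp}$, $t\in(0,t_0)$, $z_i\in Z$ and $|z_i-z_j|\ge e^{-o(p)}$ for $i\neq j$. Choose uniformly Lipschitz fields $Y$, supported in a fixed compact set, with $Y=b-z_i$ on $D_i$. By Step 2, \eqref{poh} becomes
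$$\sum_{i\ne j}\nu(D_i)\sigma(D_j)k_b(z_i,z_j)+\sum_i\nu(D_i)\sigma(D_i)\,(b-z_i)\cdot\nabla\log\rho(z_i)=o(1).$$
As in \cite{GT}, every term is nonnegative by Lemma \ref{rho}. So $\nu(D_i)\sigma(D_j)\to0$ for $i\ne j$, and in the limit one disc carries all the mass of both measures. Since $(\nu+\sigma)(D_i)\ge\e$, there is no other disc. The second sum shows that its centre tends to $b$.
\end{proof}

Put
$$J(\nu)=\|G\nu\|_{p+1}/\|\nu\|_{1+1/q}.$$

\begin{proposition}\label{bounded}
Let $p_\iy<\iy$, $N=N_{p_\iy}$ and $J_\iy=\max N^{1/(p_\iy+1)}$. The solutions form a $1$-bubble sequence in each of the following cases:
\begin{itemize}
\item[(i)] $p_\iy\in\{0,1\}$;
\item[(ii)] $\Om$ has an axis of symmetry;
\item[(iii)] the Morse indices are at most two;
\item[(iv)] $\liminf J(\nu_n)\ge J_\iy$.
\end{itemize}
For every $1$-bubble sequence, $x_\iy$ is the maximum point of $N$, and $u$ converges uniformly to a function whose only maximum point is $x_\iy$. Moreover $A$, $E$ and $M_u$ have the same positive limit.
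\end{proposition}
\begin{proof}
Let $\nu_n\rightharpoonup\nu_*$ on $\overline\Om$. As $\nu_*(K)\ge c$, we have $v\to G\nu_*>0$ in every $L^s$, $s<\iy$. Then $\sigma$ converges in every $L^s$, and $u$ converges uniformly to a positive multiple $u_*$ of $G((G\nu_*)^{p_\iy})$. Hence $A,E,M_u\to\max u_*$, and $\nu_*$ is a $p_\iy$-equilibrium.

Case (i) is Theorem \ref{thm4}, so assume $p_\iy>0$ in the other cases. In case (ii), Lemma \ref{mov}(b) and the strong maximum principle place the maxima of $u_*$ on the axis, which is a geodesic.

In case (iii), suppose that $\supp\nu_*$ contains three points. Take bump functions around them with disjoint supports. By Fatou's lemma, $\|P\vp\|\ge c\|\vp\|$ on their span, so $\theta_2\ge c\sqrt{pq}\to\iy$. This contradicts the index bound. So $\supp\nu_*$ has at most two points, and lies on a geodesic.

In case (iv), $\|\nu\|_{1+1/q}\ge1-o(1)$ gives $J_\iy\le\|G\nu_*\|_{p_\iy+1}\le\int N^{1/(p_\iy+1)}d\nu_*$. Theorem \ref{thm3} shows that $\nu_*$ is a Dirac mass.

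For a $1$-bubble sequence, $\nabla N(x_\iy)$ is a multiple of $\nabla u_*(x_\iy)=0$. So $x_\iy$ is the maximum point of $N$. H\"older's inequality then gives $\int G(x,y)G(x_\iy,y)^{p_\iy}dy<N(x_\iy)$ for $x\ne x_\iy$.
\end{proof}

Combining the two propositions with Lemma \ref{rho} and \eqref{3G}, every $1$-bubble sequence satisfies, outside any fixed neighbourhood of $x_\iy$,
\begin{equation}\label{far}
|\nabla u|\le C,\qquad(E/u)\nu\le e^{-cq}\delta^4,\qquad c\delta\le v\le C\delta,\qquad\text{and }\ \sigma\le2^{-p}\delta^4\ \text{ if }p_\iy=\iy .
\end{equation}

\section{The profile of $1$-bubble solutions}
Given $x_n$, $\mu$ and $m$, put $\hat\nu(x)=\mu^2\nu(x_n+\mu x)$ and $\hat\sigma(x)=\mu^2\sigma(x_n+\mu x)/m$. When $u$ or $v$ appears together with these, it is evaluated at $x_n+\mu x$.

\begin{proposition}\label{prof}
For a $1$-bubble sequence there are $x_n\to x_\iy$, $\mu\to0$ and $m\in[c\mu^2,1]$ with the following properties.
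\begin{itemize}
\item[(a)] $p/M_v\to a\in[0,\iy)$, $qm/E\to\lambda\in(0,\iy)$, $E/M_u\to1$, and $M_v\ge c\log(1/\mu)$.
\item[(b)] $(u-M_u)/m\to U$ and $v-M_v\to V$ in $C^1_{\rm loc}(\R^2)$. Locally uniformly, $\hat\nu\to\nu_\iy=c_1e^{\lambda U}$ and $\hat\sigma\to\sigma_\iy=c_2e^{aV}$, where $c_1,c_2>0$ and $\int\nu_\iy=1$. If $a>0$, then $U,V$ are radial.
\item[(c)] For every $\tau>0$, on the whole rescaled domain,
$$v\le M_v-(1-\tau)\log\jb x+C_\tau,\qquad\hat\sigma\le C(v/M_v)^p,\qquad(E/u)\hat\nu\le C_k\jb x^{-k}.$$
The last bound holds for every $k$ if $a\le2$, and for some $k>2$ if $a>2$.
\end{itemize}
\end{proposition}

Thus $-\Delta U=2\pi\sigma_\iy$, $-\Delta V=2\pi\nu_\iy$, and $\sigma_\iy$ has finite mass exactly when $a>2$.

We first blow up at an arbitrary scale that contains most of $\nu$. If $p_\iy=\iy$, put $\varrho=\sqrt{r_n}$ and $a^*=1+5/t$. If $p_\iy<\iy$, let $\varrho$ be a small constant and $a^*=1$. Fix $\e=1/(8a^*)$. Call $(x_n,\mu)$ \emph{admissible} if
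$$\nu(B_\mu(x_n))\ge1-\e,\qquad\mu\to0,\qquad\text{and }\ \mu\le r_n\ \text{ if }p_\iy=\iy .$$
Let $\bar u(s),\bar v(s)$ be the means over $\pa B_s(x_n)$, and define
\begin{gather*}
m=\sigma(B_{2\mu}(x_n)),\qquad\hat u=(u-\bar u(2\mu))/m,\qquad\hat v=v-\bar v(2\mu),\\
a_n=p/\bar v(2\mu)\to a\le a^*,\qquad\lambda_n=qm/\bar u(2\mu)\to\lambda\in[0,\iy].
\end{gather*}
We have $\bar u(2\mu)\ge cM_u$ and $m/\bar u(2\mu)\to0$. So wherever $\hat u$ is bounded,
\begin{equation}\label{lognu}
\log\hat\nu=\text{const}+\lambda_n\hat u\,(1+o(1)).
\end{equation}
Let $\hat\nu\to\nu_\iy$ vaguely. Then $\hat v\to V=\int\log\frac{\max\{2,|y|\}}{|\cdot-y|}d\nu_\iy(y)$ in every $L^s_{\rm loc}$. Let $\mathcal S$ be the finite set $\{x:a\nu_\iy(\{x\})\ge2\}\subset\overline B_1$.

We use the inequality of Brezis and Merle \cite{BM} in the following form. If $w$ is the logarithmic potential of a positive measure of mass at most $\beta<2$ on a fixed disc, then $e^w$ has a bound in $L^1$ of that disc that is independent of the measure.

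\begin{lemma}\label{blow}
For admissible $(x_n,\mu)$ the following holds.
\begin{itemize}
\item[(i)] $\hat\sigma\to\sigma_\iy\ne0$ vaguely. Outside $\mathcal S$, $\sigma_\iy=\kappa e^{aV}$, and $\kappa=0$ if and only if $\mathcal S\ne\emptyset$. Also $\hat u\to U$ locally uniformly outside $\mathcal S$, and in $C^1_{\rm loc}(\{|x|>2\})$.
\item[(ii)] $\lambda>0$. If $\mathcal S\ne\emptyset$, then $\nu_\iy$ is carried by $\mathcal S$. If $\mathcal S=\emptyset$, then $\nu_\iy=c_1e^{\lambda U}$ when $\lambda<\iy$, and $\nu_\iy$ is carried by the maximum points of $U$ when $\lambda=\iy$.
\item[(iii)] If $a=0$, then $U$ is a quadratic polynomial and $D^2U\le-c(\Om)\kappa I$.
\item[(iv)] Let $a>0$ and $h_L=U+\int_{B_L}\log|\cdot-y|\,d\sigma_\iy(y)$. Then $\sup_{B_{L/2}}|D^2h_L|\to0$ as $L\to\iy$. There is a measure $\mathcal F_\iy\ge\nu_\iy/\lambda+\sigma_\iy/a$, with equality outside $\mathcal S$, such that
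\begin{equation}\label{limpoh}
\int_{B_L}\!\int\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}d\nu_\iy(x)d\sigma_\iy(y)-\int Y\cdot\nabla h_L\,d\nu_\iy=\int\dv Y\,d\mathcal F_\iy
\end{equation}
for $L\ge10$ and all $Y\in C_c^\iy(B_{L/2})$ for which $DY$ is a constant multiple of $I$ near $\mathcal S$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $x_n=0$.

{\bf Step 1.} We show that $\sigma$ is almost radial outside $B_{2\mu}$. We have
$$v(y)-\bar v(|y|)=\int\log\frac{\max\{|x|,|y|\}}{|x-y|}d\nu(x)+O(|y|).$$
Let $\frac32\mu\le s\le\varrho$ and $A_s=B_{2s}\setminus B_s$. The normalized $L^8(A_s)$ norm of $v-\bar v$ is at most $C\omega(s)$, where
$$\omega(s)=s+\int\min\{|x|/s,\,s/|x|\}\,d\nu(x).$$
By the choice of $\e$, the mean of $\exp(8a^*(v-\bar v)_+)$ over $A_s$ is bounded. Put $\bar\sigma=(\bar v/B)^p$, a nonincreasing function, and $a(s)=\max\{1,p\}/\bar v(s)\le a^*$. Since $|(1+\xi)^p-1|\le\max\{1,p\}|\xi|e^{p\xi_+}$ for $\xi\ge-1$,
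\begin{equation}\label{ann}
\Big(\frac1{|A_s|}\int_{A_s}|\sigma-\bar\sigma|^4\Big)^{1/4}\le Ca(s)\bar\sigma(s)\omega(s),\qquad\sum_{s\text{ dyadic}}\omega(s)\le C .
\end{equation}
Also $v\ge\bar v(2\mu)-C$ on $B_{2\mu}$, so $\mu^2\bar\sigma(2\mu)\le Cm$. Let $\kappa=\lim\mu^2\bar\sigma(2\mu)/m$.

Now $\hat\sigma$ has mass one on $B_2$ and is bounded in $L^4_{\rm loc}$ outside it. Moreover $\hat\sigma\le Ce^{a_n\hat v}$, which near any point outside $\mathcal S$ is bounded in some $L^s$, $s>1$. If $\mathcal S\ne\emptyset$, then $e^{aV}$ is not locally integrable. This proves the assertions on $\sigma_\iy$.

{\bf Step 2.} Let $h_{n,L}=\hat u+\int_{B_L}\log|\cdot-y|\,d\hat\sigma(y)$, which is harmonic in $B_L$. We estimate its Hessian in $B_{L/2}$. A radial density on an annulus has constant potential inside the annulus. So by \eqref{ann}, the part of $\sigma$ in $B_\varrho\setminus B_{L\mu}$ contributes at most
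$$C\sup_{L\mu\le s\le\varrho}a(s)\bar\sigma(s)/\bar\sigma(2\mu).$$
This is at most $C/\log(1/\varrho)$ if $p_\iy<\iy$. It is at most $CaL^{-a/2}+o(1)$ if $p_\iy=\iy$, because $s\bar v'(s)=-\nu(B_s)$.

It remains to consider the contribution of $H$ and of $\sigma|_{\Om\setminus B_\varrho}$.
\begin{itemize}
\item If $p_\iy=\iy$, it is $O((\mu^2/m)(1+2^{-p}\varrho^{-2}))$. This tends to zero, since $\frac12\le\sigma(B_\varrho)\le Cm\varrho^2/\mu^2$.
\item If $0<p_\iy<\iy$, it is at most $C_\varrho\mu^2/m\to0$, since $\bar\sigma(2\mu)\to\iy$.
\item If $p_\iy=0$, then $\sigma\to1/|\Om|$ and $\lim\mu^2/m\le\kappa|\Om|$. The contribution tends to $\lim\mu^2/m$ times the trace-free part of $D^2N_0(x_\iy)/|\Om|$. As $\Delta N_0=-2\pi$ and $D^2N_0(x_\iy)<0$, this limit has operator norm at most $(1-c)\pi\kappa$.
\end{itemize}
Put $\ell_n=\nabla h_{n,10}(0)$. Since $\hat u$ has mean zero on $\pa B_2$, it follows that $\hat u-\ell_n\cdot x$ converges in the sense stated in (i).

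{\bf Step 3.} Suppose $a=0$, so that $\mathcal S=\emptyset$. If $|\ell_n|\to\iy$, then $\hat u$ is larger on $B_1(3\ell_n/|\ell_n|)$ than on $B_1$. Both discs would have $\hat\nu$-mass at least $1-\e$, which is impossible. So $\ell_n$ is bounded. The potential of $\kappa1_{B_L}$ has Hessian $-\pi\kappa I$ in $B_L$, so Step 2 gives (iii), after letting $\varrho\to0$ if $p_\iy<\iy$. Then \eqref{lognu} gives (ii); note that $\lambda=0$ would make $\nu_\iy$ a constant density.

Suppose $a>0$, so that $p_\iy=\iy$. Let $\hat{\mathcal F}=\mu^2\mathcal F(\mu\,\cdot)/m$. On compact sets, $\hat{\mathcal F}\ge(1-o(1))(\hat\nu/\lambda_n+\hat\sigma/a_n)$. By \eqref{sou}, $\hat{\mathcal F}$ has bounded mass on $B_4\setminus B_3$. Let $\chi\in C_c^\iy(B_4)$ equal one on $B_3$. The rescaled identity \eqref{poh} with $Y=\chi\ell_n/|\ell_n|$ shows that $\ell_n$ is bounded. With $Y=\chi x$ it then shows that $\hat{\mathcal F}(B_3)$ is bounded, so $\lambda>0$.

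Let $\mathcal F_\iy$ be the vague limit of $\hat{\mathcal F}$. The kernel in \eqref{limpoh} is bounded, and it is continuous except on the part of the diagonal away from $\mathcal S$. That part is null for $\nu_\iy\otimes\sigma_\iy$. So \eqref{poh} passes to the limit, which proves (iv).

If $\mathcal S=\emptyset$, (ii) follows from \eqref{lognu}. Let $\mathcal S\ne\emptyset$. For $\lambda<\iy$, \eqref{sou} gives $\nu_\iy/\lambda\le\sigma_\iy/a=0$ outside $\mathcal S$. For $\lambda=\iy$, use \eqref{lognu} and the fact that $U\to+\iy$ at an atom of $\sigma_\iy$.
\end{proof}

\begin{lemma}\label{grad}
There are $c,\e_1>0$ with the following property. Put $r^*=3r_n$ if $p_\iy=\iy$, and $r^*=\e_1$ otherwise. If $n$ is large, $s\le r^*$ and $\nu(B_{\e_1s}(x))\ge1-\e_1$, then
$$(y-x)\cdot\nabla u(y)\le-c\,\sigma(B_s(x))\qquad\text{for }|y-x|=s .$$
\end{lemma}
\begin{proof}
Otherwise there is a sequence of counterexamples with $c,\e_1\to0$. Apply Lemma \ref{blow} with $\mu=s/3$. Then $\nu_\iy$ is the unit mass at $0$. If $a=0$, then $0$ is the maximum point of $U$, and $x\cdot\nabla U\le-c(\Om)\kappa|x|^2$. If $a>0$, then $\sigma_\iy$ is radial, and $U$ is a radial function plus a linear function $\ell\cdot x$. Identity \eqref{limpoh} with $Y=\chi(|x|)\ell$ gives $\ell=0$ by symmetry, so $x\cdot\nabla U=-\sigma_\iy(B_{|x|})$. In both cases the $C^1$ convergence on $\pa B_3$ gives a contradiction.
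\end{proof}

\begin{proof}[Proof of Proposition \ref{prof}]
We may assume $\e_1\le\e$. Let $B_\mu(x_n)$ be a smallest disc of $\nu$-mass $1-\e_1$. It is admissible. In polar coordinates, Lemma \ref{grad} gives
\begin{equation}\label{dec}
s\,\pa_s\log\hat\nu\le-c\lambda_n\hat\sigma(B_s)\qquad\text{for }1/\e_1\le s\le r^*/\mu .
\end{equation}
On $B_{r^*}(x_n)$ we have $u\ge cE$, and outside this disc $(E/u)\nu\le e^{-cq}$. Let $m_\nu,m_\sigma$ be the total masses of $\nu_\iy,\sigma_\iy$.

{\bf Step 1.} We show that $m_\nu=1$. If $\lambda m_\sigma=\iy$, then by \eqref{dec} the tails of $\hat\nu$ decay faster than any power, and we are done.

Suppose $m_\sigma<\iy$, which forces $a>0$. Then $\nabla h_L$ tends to a constant $\ell$ as $L\to\iy$. In \eqref{limpoh} take $Y=\chi(x/R)\ell$, and then $Y=\chi(x/R)x$. Letting $L\to\iy$ and then $R\to\iy$ gives
\begin{equation}\label{fin}
\ell=0,\qquad m_\nu m_\sigma=2\mathcal F_\iy(\R^2)\ge2m_\nu/\lambda+2m_\sigma/a .
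\end{equation}
If also $\lambda<\iy$, then $am_\nu>2$. Hence $\bar\sigma(\mu s)\le Cs^{-2-\tau}\bar\sigma(2\mu)$ for some $\tau>0$. By \eqref{sou} and \eqref{ann}, $\hat\nu(A_s)\le Cs^{-\tau}$ for $2\le s\le r^*/\mu$. So again $m_\nu=1$.

By the minimality of $\mu$, it follows that $\nu_\iy$ is not a Dirac mass.

{\bf Step 2.} We show that $\mathcal S=\emptyset$, that $\lambda<\iy$, and that the limit is radial when $a>0$.

For $a=0$ this follows from Lemma \ref{blow}(ii) and (iii). Let $a>0$. If $\mathcal S=\{y_i\}\ne\emptyset$, use \eqref{limpoh} with $Y=y_i$ near $y_i$. As $\ell=0$, we get $\sum_{i\ne j}\nu_\iy(\{y_i\})\sigma_\iy(\{y_j\})=0$. Then $\mathcal S$ is one point and $\nu_\iy$ is a Dirac mass. So $\mathcal S=\emptyset$.

We now combine \eqref{limpoh} with the isoperimetric inequality, following Chanillo and Kiessling \cite{CK}. Let $D_t=\{V>t\}$, $\mathcal A(t)=|D_t|$ and $g(t)=\kappa e^{at}$. We claim that
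\begin{equation}\label{iso}
\lim_{t\to-\iy}\int_t^\iy g(s)\big(-d\mathcal A(s)-2\mathcal A(s)\,ds\big)=\frac2\lambda .
\end{equation}
The integral equals $\sigma_\iy(D_t)-\frac2a\int_{D_t}(\sigma_\iy-g(t))$. If $m_\sigma<\iy$, the claim is \eqref{fin}, which is now an equality.

If $m_\sigma=\iy$, then $\nu_\iy$ decays faster than any power. Put the origin at its barycentre, so that $1+y\cdot\nabla V=O(|y|^{-2})$. Use \eqref{limpoh} with $Y=\chi_Rx$, $\chi_R=\chi(\cdot/R)$ and $L=10R$. The term containing $h_L$ tends to zero, because $D^2h_L\to0$ and $\nabla h_L(0)=O(L)$. Up to negligible tails, the inner integral in the first term is $\chi_R+(1-\chi_R)(1+y\cdot\nabla V)$. Therefore
$$\int\sigma_\iy\big(\chi_R-a^{-1}\dv(\chi_Ry)\big)\to2/\lambda .$$
Replacing $\chi_R$ by $1_{D_t}$ changes the left side by $\int(1_{D_t}-\chi_R)(1+y\cdot\nabla V)\sigma_\iy$, which tends to zero. This proves \eqref{iso}.

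The coarea formula and the isoperimetric inequality give Talenti's inequality \cite{Ta}:
\begin{equation}\label{tal}
2\mathcal A(t)\le-\mathcal A'(t)\,\nu_\iy(D_t)\qquad\text{for a.e. }t .
\end{equation}
If $\lambda=\iy$, then \eqref{iso} forces $\mathcal A(t)=Ce^{-2t}$. So $e^{2V}$ is not locally integrable. By the Brezis-Merle inequality, $\nu_\iy$ is a Dirac mass, a contradiction.

Thus $\lambda<\iy$, and $U,V$ are analytic. Let $\nu^*,\sigma^*$ be the decreasing rearrangements of $\nu_\iy,\sigma_\iy$ on $(0,\iy)$. By \eqref{iso}, \eqref{tal}, the Hardy-Littlewood inequality, and the analogue of \eqref{tal} for $U$,
$$\frac2\lambda\ge\int\nu_\iy(\{V\le V(y)\})\,d\sigma_\iy(y)\ge\iint_{s<s'}\sigma^*(s)\nu^*(s')\ge\int\sigma_\iy(\{U>U(x)\})\,d\nu_\iy(x)\ge\frac2\lambda .$$
Equality holds throughout. So almost every nonempty $D_t$ is a disc and a superlevel set of $U$, and $|\nabla V|$ is constant on its boundary. Then $U$ is a function of $V$, and both have constant Cauchy data on a circle. By uniqueness for the analytic Cauchy problem, they are radial about its centre.

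{\bf Step 3.} By \eqref{lognu} and \eqref{dec}, $\hat\nu\le C$ everywhere. Since $\hat\nu$ is also tight, the Green representation gives $\hat v\le-(1-\tau)\log\jb x+C_\tau$. Hence $M_v=\bar v(2\mu)+O(1)$, $\hat\sigma\le C(v/M_v)^p$ and $\mu^2\le Cm$. By Lemma \ref{grad}, $M_u=\bar u(2\mu)+O(m)$. Elliptic estimates now give (a) and (b), after adding constants to $U,V$ and moving $x_n$ by $O(\mu)$.

On $B_{r^*}(x_n)$, the last bound in (c) follows from \eqref{dec} if $a\le2$, and from \eqref{sou} if $a>2$. Outside this disc, note that $\mu^{-2}\le C\max\nu=C(M_u/A)^q$. By \eqref{size} and Proposition \ref{bounded},
\begin{equation}\label{mu}
\log(1/\mu)\le Cp+o(q).
\end{equation}
So $e^{-cq}\le\mu^\tau$ for some $\tau>0$, which suffices for $a>2$. If $a\le2$, then $m_\sigma=\iy$ gives $m\to0$, and hence $p/q\to0$. Then $e^{-cq}$ is smaller than every power of $\mu$.
\end{proof}

\section{Nondegeneracy of $1$-bubble solutions}
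\begin{proposition}\label{stable}
Along a $1$-bubble sequence, $\theta_1<1$ for large $n$.
\end{proposition}

We begin with the limit operator when $a>0$. For $\vp\in L^2(\nu_\iy)$ of mean zero, put $\eta=-\int\log|\cdot-y|\,\vp\,d\nu_\iy$. Put $m_*=\lim m=1/\sigma_\iy(\R^2)$, which is zero for $a\le2$. Define the self-adjoint operator $\mathcal K\ge0$ by
$$\langle\mathcal K\vp,\vp\rangle=\lambda a\Big[\int\eta^2d\sigma_\iy-m_*\Big(\int\eta\,d\sigma_\iy\Big)^2\Big].$$
By Proposition \ref{prof}(c) and the Cauchy-Schwarz inequality,
\begin{equation}\label{eta}
|\eta(y)|\le C\|\vp\|\jb y^{-\gamma},\qquad\text{with }\gamma=1\text{ if }a\le2,\text{ and some }\gamma>0\text{ if }a>2 .
\end{equation}
So $\mathcal K$ is compact. Put
$$\vp_0=2+\lambda rU',\qquad\psi_0=2+arV',\qquad\eta_0=1+rV'>0 .$$
These radial functions are strictly decreasing, and $\eta_0$ is the potential of $\vp_0\nu_\iy=\dv(x\nu_\iy)$.

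\begin{lemma}\label{spec}
We have $\mathcal K\le1$. The kernel of $1-\mathcal K$ is spanned by $\pa_1U,\pa_2U$ if $a<2$, and by $\pa_1U,\pa_2U,\vp_0$ if $a\ge2$.
\end{lemma}
\begin{proof}
On the angular mode $j\ge1$, the logarithmic potential has the positive kernel $\frac\pi j(\min\{r,s\}/\max\{r,s\})^j$. For $j=1$ it maps $-\nu_\iy'$ to $-V'$ and $-\sigma_\iy'$ to $-U'$. So $-U'>0$ is an eigenfunction with eigenvalue one. Since the kernel is positive, this eigenvalue is the largest and is simple. For $j\ge2$, comparison of the kernels gives $\mathcal K\le j^{-2}$.

For radial $\vp$, put $\psi=a(\eta-m_*\int\eta\,d\sigma_\iy)$. Then
$$-r\eta'=\int_{B_r}\vp\,d\nu_\iy,\qquad-r(\mathcal K\vp)'=\lambda\int_{B_r}\psi\,d\sigma_\iy .$$
So $\mathcal K$ preserves the closed cone of nonincreasing functions, whose span is dense among radial functions. By iteration, the largest radial eigenvalue has an eigenfunction $\vp_1$ in this cone. The two formulas also give $\vp_0-\mathcal K\vp_0=(2-a)_+\lambda U+\text{const}$. By Chebyshev's inequality, $\langle\vp_1,\vp_0\rangle>0$ and $\langle\vp_1,U\rangle>0$. Hence the largest radial eigenvalue is less than one if $a<2$, and equals one if $a\ge2$.

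A radial eigenfunction with eigenvalue one solves $-\Delta\vp=2\pi\lambda\sigma_\iy\psi$, $-\Delta\psi=2\pi a\nu_\iy\vp$. If there were two independent ones, some combination would have $\vp(0)=1$ and $\psi(0)=-1$. Then $\vp$ would increase for all $r$, and could not have mean zero.
\end{proof}

We represent classes in $L^2(\tilde\nu)/\R$ by functions with $\int\vp\,d\nu=0$, and write $\|\vp\|^2=\Var_{\tilde\nu}(\vp)$. By Proposition \ref{prof},
$$\int(u/E-1)^2(E/u)\,d\nu=\int(E/u)\,d\nu-1\to0 .$$
So for such functions $\int\vp^2d\tilde\nu=(1+o(1))\|\vp\|^2$.

\begin{lemma}\label{gap}
For large $n$ there is a subspace $\mathcal V\subset L^2(\tilde\nu)/\R$ of codimension at most two on which
$$Q(\vp)\ge\frac{\|\vp\|^2}{2q(1+p)^2}.$$
If $a=0$, one can take $\mathcal V=\{\vp:\int x\vp\,d\nu=0\}$.
\end{lemma}
\begin{proof}
Put $\eta=G(\vp\nu)$.

{\bf Step 1.} Let $a=0$ and $\int x\vp\,d\nu=0$. Subtract from $G(\cdot,y)$ its first order Taylor polynomial at $x_n$, or just a constant when $|y-x_n|\le\mu$. Proposition \ref{prof}(c), \eqref{far}, \eqref{mu} and \eqref{3G} give, for each small fixed $\varrho$,
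\begin{equation}\label{quad}
|\eta(x_n+\mu y)|\le C\|\vp\|\jb y^{-2},\qquad|\eta|\le C_\varrho\mu^2\|\vp\|\delta\ \text{ outside }B_\varrho(x_\iy).
\end{equation}
If $p_\iy=\iy$, then $p\hat\sigma/v\le Cp/M_v\to0$. If $p_\iy<\iy$, then $p\hat\sigma/v\le C/\log(1/\varrho)$ on $B_\varrho(x_\iy)$, and $\mu^4=o(m)$. In both cases
$$p\Var_{\tilde\sigma}(P\vp)\le\frac1E\int\frac pv\eta^2d\sigma=o(m/E)\|\vp\|^2=o(1/q)\|\vp\|^2 .$$

{\bf Step 2.} Let $a>0$, so that $p_\iy=\iy$. It suffices to show that $\theta_3<1-p^{-2}$ for large $n$. Suppose not, and let $\vp$ be a unit vector in the span of the singular functions for $\theta_1,\theta_2,\theta_3$. After rescaling, $\vp$ converges weakly on compact sets to some $\vp_\iy$ of mean zero and norm at most one. The function $\eta$ satisfies \eqref{eta} and converges locally uniformly. We have
$$pq\Var_{\tilde\sigma}(P\vp)=\frac{qm}E\Big[\int\frac pv\eta^2d\hat\sigma-\frac{pm}E\Big(\int\eta\,d\hat\sigma\Big)^2\Big],$$
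and $(M_v/v)^2\hat\sigma\le C_\tau\jb y^{-a+\tau}$ for all $\tau>0$. So the first integral converges by domination. If $a>2$, so does the second, and $E=M_v+O(1)$. If $a\le2$, the second term tends to zero, because $m\to0$ and
$$m\Big(\int_{|y|>L}\eta\,d\hat\sigma\Big)^2\le\int_{|y|>L}\eta^2d\hat\sigma .$$
Hence $1\le\langle\mathcal K\vp_\iy,\vp_\iy\rangle\le\|\vp_\iy\|^2\le1$.

It follows that $\theta_1,\theta_2,\theta_3\to1$, and that the limits span a three-dimensional subspace of $\ker(1-\mathcal K)$. By Lemma \ref{spec}, $a\ge2$. Moreover one singular function $\vp$, with singular value $\theta\ge1-p^{-2}$, has limit $\vp_\iy=c_0\vp_0+\ell\cdot\nabla U$ with $c_0>0$.

{\bf Step 3.} We use a dilation identity to reach a contradiction. There are a function $\psi$ with $\int\psi\,d\sigma=0$ and constants $k_1,k_2$ such that
$$\theta\vp=q\xi/u-k_1,\qquad\theta\psi=p\eta/v-k_2,\qquad\xi=G(\psi\sigma).$$
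After rescaling, $\psi$ is bounded in $L^2(\hat\sigma)$ and converges locally uniformly. The radial part of its limit is $c_0\psi_0$. Put
$$Y=x-x_n,\qquad I_1=\int\xi\,d\nu=\int v\psi\,d\sigma,\qquad I_2=\int\eta\,d\sigma=\int u\vp\,d\nu .$$
Multiplying the first equation by $u\nu$ gives $k_1E=qI_1-\theta I_2$. Multiplying it by $(Y\cdot\nabla u)\nu$ and integrating by parts then gives
$$\theta\int\vp\,Y\cdot\nabla u\,d\nu+\int Y\cdot\nabla\xi\,d\nu=-\frac{2(I_1+\theta I_2)}{q+1}.$$
Add the corresponding identity for the second equation. With $I=\int\vp\,Y\cdot\nabla u\,d\nu+\int\psi(1+Y\cdot\nabla v)\,d\sigma$, we obtain
\begin{equation}\label{dil}
(\theta-1)I=\iint(k_{x_n}-1)(\vp(x)+\psi(y))\,d\nu(x)d\sigma(y)-\frac{2(I_1+\theta I_2)}{q+1}-\frac{2(I_2+\theta I_1)}{p+1}.
\end{equation}

By Proposition \ref{prof}, $\log(1/\mu)\le Cp$ and $1/m=\int\hat\sigma\le C_\tau\mu^{-\tau}$ for every $\tau>0$. So $m\ge e^{-o(p)}$. Near $(x_\iy,x_\iy)$ we have $|k_{x_n}-1|\le C(|x-x_n|+|y-x_n|)$. By \eqref{out} and \eqref{far}, the double integral is therefore $O(e^{-cp})=o(m/p)$.

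In rescaled variables, $|Y\cdot\nabla u|\le C_\tau m\jb y^\tau$ and $|1+Y\cdot\nabla v|\le C$. If $a=2$, we have the better bound $|1+Y\cdot\nabla v|\le C(\jb y^{-1}+\mu|y|)$, and $\int\mu^2|y|^2d\hat\sigma\le e^{-cp}/m\to0$. Hence
$$\frac Im\to c_0\Big(\frac1\lambda\int\vp_0^2d\nu_\iy+\frac1a\int\psi_0^2d\sigma_\iy\Big)>0,\qquad\frac{I_2}m\to c_0\int\eta_0\,d\sigma_\iy>0 .$$

We also have $I_1>0$ for large $n$. If $a>2$, then $I_1/m\to c_0\int V\psi_0\,d\sigma_\iy$, which is positive by Chebyshev's inequality. If $a=2$, use $k_2=\int(p\eta/v)\,d\sigma$ to write
$$\frac{\theta I_1}m=\int\frac pv(v-M_v)\eta\,d\hat\sigma+(M_v-E)\int\frac pv\eta\,d\hat\sigma .$$
The first integral is bounded and the second has a positive limit. Also $M_v-E=\int(M_v-v)\,d\sigma\to\iy$, because $m\to0$.

Now \eqref{dil} gives $\theta\le1-c/p$, which contradicts $\theta\ge1-p^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
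Normalize $f(0)=x_\iy$. For $e\in\mathbb C$, let $X$ be the image under $f$ of the vector field $e-\bar ez^2$, and put $d=\dv X$. The flow of $X$ consists of conformal automorphisms of $\Om$. So $(X_x+X_y)G=0$ and $d=2X\log\rho$. For $|e|=1$,
$$|X\delta|\le C\delta,\qquad|X|+|d|\le C/\delta,\qquad|Xd|\le C/\delta^2 .$$
Cutting off with functions of $\delta$, we may thus integrate by parts along $X$ without boundary terms. Define
$$\vp_X=\dv(\nu X)/\nu=qXu/u+d,\qquad\psi_X=\dv(\sigma X)/\sigma=pXv/v+d .$$
The invariance of $G$ gives $P\vp_X=Xv/v$ and $G(\psi_X\sigma)=Xu$. Substituting $pP\vp_X=\psi_X-d$ into the bilinear form of $Q$, we find the exact identity
\begin{equation}\label{mob}
Q(\vp_X,\vp)=q^{-1}\Cov_{\tilde\nu}(d,\vp)+\Cov_{\tilde\sigma}(d,P\vp).
\end{equation}

We shall prove that, uniformly for $|e|=1$ and $\vp\in\mathcal V$,
\begin{equation}\label{goal}
Q(\vp_X)>0,\qquad Q(\vp_X,\vp)^2=o(1)\,Q(\vp_X)Q(\vp).
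\end{equation}
Then $Q(\vp_X+\vp)>0$ for all $(e,\vp)\in\mathbb C\times\mathcal V$ other than $(0,0)$. So the functions $\vp_X$ form a two-dimensional complement of $\mathcal V$, and $Q$ is positive definite.

{\bf Case 1: $p_\iy=\iy$.} By \eqref{out} and \eqref{far}, both variances of $d$ are $O(e^{-cp})$. Since $\nabla\rho(x_\iy)=0$, Lemma \ref{rho} gives $-Xd(x_\iy)\ge c$. Integrating by parts in \eqref{mob}, we get
$$Q(\vp_X)=\frac{-\int Xd\ d\tilde\nu+q^{-1}\Var_{\tilde\nu}(d)}{q+1}+\frac{-\int Xd\ d\tilde\sigma-\Var_{\tilde\sigma}(d)}{p+1}\ge\frac cp .$$
On $\mathcal V$ we have $\Var_{\tilde\sigma}(P\vp)\le\|\vp\|^2/(pq)$. So $Q(\vp_X,\vp)^2\le Ce^{-cp}\|\vp\|^2/(pq)$, and Lemma \ref{gap} gives \eqref{goal}.

{\bf Case 2: $p_\iy<\iy$.} Here $a=0$. Put $N=N_{p_\iy}$ and $G_\iy=G(x_\iy,\cdot)$. The invariance of $G$ gives
\begin{gather*}
XN(x)=-(p_\iy+1)\int G^{p_\iy}X_yG\,dy=\int G^{p_\iy+1}d(y)\,dy,\\
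X^2N(x)=-(p_\iy+1)\int G^{p_\iy}(X_yG)\,d(y)\,dy .
\end{gather*}
Take $\vp=\vp_X$ in \eqref{mob}. The first term is $O(1/q)$, by the same integration by parts as in Case 1. Away from $x_\iy$ we have $|Xv|=|G(\vp_X\nu)|\le C\delta$, by \eqref{far} and \eqref{3G}. Moreover $\nabla v\to\nabla G_\iy$ in $L^{3/2}_{\rm loc}$, and $\sigma$ converges in $L^3$. As $XN(x_\iy)=0$, Theorem \ref{thm3} gives
$$Q(\vp_X)\to\frac1{N(x_\iy)}\int G_\iy^{p_\iy}(XG_\iy)\,d(y)\,dy=-\frac{X^2N(x_\iy)}{(p_\iy+1)N(x_\iy)}\ge c .$$
Let $\vp\in\mathcal V$. By \eqref{quad}, $\|\eta\|_{4/3}\le C\mu^{3/2}\|\vp\|$, and $|d\,\eta|\le C\mu^2\|\vp\|$ away from $x_\iy$. Since $\|\sigma\|_4\le C$ and $\mu^2\le Cm\le C/q$, identity \eqref{mob} gives $|Q(\vp_X,\vp)|\le Cq^{-3/4}\|\vp\|$. Together with Lemma \ref{gap}, this proves \eqref{goal}.
\end{proof}

\section{Uniqueness}
Fix $p,q$. For a probability density $\nu\in L^{1+1/q}$, put
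$$g=(G\nu)^p,\qquad w=Gg/\|g\|_{1+1/p},\qquad\mathcal T\nu=w^q\Big/\int w^q .$$
This is the power method for operator norms \cite{Bo}. The fixed points of $\mathcal T$ are the solutions of \eqref{norm}. By H\"older's inequality,
\begin{equation}\label{mono}
J(\nu)=\frac{\int w\,d\nu}{\|\nu\|_{1+1/q}}\le\|w\|_{q+1}=\frac{\int g\,G(\mathcal T\nu)}{\|g\|_{1+1/p}\|\mathcal T\nu\|_{1+1/q}}\le J(\mathcal T\nu),
\end{equation}
and equality implies $\mathcal T\nu=\nu$.

Since $G:L^{1+1/q}\to L^{p+1}$ is compact, $J$ has a maximizer, and by \eqref{mono} it is a solution. For a solution of \eqref{LE}, $J=2\pi(\int u^{q+1})^{(1-pq)/((p+1)(q+1))}$. So the maximizers are exactly the least energy solutions.

\begin{lemma}\label{dyn}
Let $\nu^0,\nu^1$ be solutions and $\nu^t=(1-t)\nu^0+t\nu^1$. Suppose that $\theta_1<1$ for every solution $\nu$ with $J(\nu)\ge\min_{0\le t\le1}J(\nu^t)$. Then $\nu^0=\nu^1$.
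\end{lemma}
\begin{proof}
Regard $\mathcal T$ as a map of the variable $\log(G\nu/\delta)\in C_b(\Om)$. It is well defined by \eqref{3G}. It is smooth, being composed of exponentials, logarithms and positive linear operators. At a fixed point its derivative is
$$\psi\mapsto pq\Big(PP^*\psi-\int P^*\psi\,d\nu\Big).$$
This operator is compact on $C_b(\Om)$ and annihilates the constants. Its nonzero eigenvalues are among the $\theta_j^2$, $j\ge1$. So a fixed point with $\theta_1<1$ is attracting, and its basin is open.

Let $\nu_j=\mathcal T^j\nu^t$. The corresponding functions $w_j$ are relatively compact in $C(\overline\Om)$, and $\|w_j\|_{q+1}\ge J(\nu^t)>0$. So the $\nu_j$ are relatively compact in $C(\overline\Om)$. Then the $w_j$ are uniformly Lipschitz, and $\nu_j\le C\delta^4$. By \eqref{3G}, the orbit is relatively compact in the above variable.

By \eqref{mono}, every limit point of the orbit is a fixed point with $J\ge J(\nu^t)$. It is attracting by hypothesis, so the orbit converges to it. Thus the connected set $\{\nu^t\}$ is covered by disjoint open basins, and it lies in one of them.
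\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that for every $n$ the theorem fails with $q_0=n$ and $\e_0=1/n$, at exponents $(p_n,q_n)$. Let $p_n\to p_\iy$, and let $\nu_n^0$ be a least energy solution.

If $p_\iy<\iy$, testing $J$ with fixed densities concentrated near the maximum point of $N_{p_\iy}$ gives $\liminf J(\nu_n^0)\ge J_\iy$. So in all cases $\nu_n^0$ is a $1$-bubble sequence, by Propositions \ref{large} and \ref{bounded}. By Proposition \ref{stable}, $\nu_n^0$ is nondegenerate with Morse index one for large $n$.

The failure of the theorem therefore means that there are solutions $\nu_n^1\ne\nu_n^0$ and that one of the following holds: they have least energy; their index is at most two; $p_\iy\in\{0,1,\iy\}$; or $\Om$ has an axis of symmetry. In each case $\nu_n^1$ is also a $1$-bubble sequence.

We claim that the hypothesis of Lemma \ref{dyn} holds for large $n$. Otherwise there is a sequence of solutions $\nu_n$ with $\theta_1\ge1$ and $J(\nu_n)\ge\min_tJ(\nu_n^t)$. If $p_\iy=\iy$, this contradicts Propositions \ref{large} and \ref{stable}.

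If $p_\iy<\iy$, then $\nu_n^0$ and $\nu_n^1$ both concentrate at the maximum point of $N_{p_\iy}$, and $\|\nu_n^i\|_{1+1/q}^{1+1/q}=E/A\to1$. Hence $\min_tJ(\nu_n^t)\ge J_\iy-o(1)$. By Proposition \ref{bounded}(iv), $\nu_n$ is a $1$-bubble sequence, which again contradicts Proposition \ref{stable}.

So Lemma \ref{dyn} gives $\nu_n^0=\nu_n^1$, a contradiction. This proves Theorem \ref{thm2}, and Theorem \ref{thm1} follows with $p_0=\max\{2,q_0,1/\e_0\}$.
\end{proof}

\end{document}
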